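\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\bM}{\overline{\mathcal{M}}}
\newcommand{\bI}{\overline{\mathcal{I}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\lr}[1]{\left<#1\right>}
\numberwithin{equation}{section}
\title[The Torelli group of a nonorientable surface]{Crosscap slides and finite generation of the Torelli group of a nonorientable surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The level 2 mapping class group of a closed nonorientable surface of genus $g$ is generated by crosscap slides, by a theorem of Szepietowski. We study the intersection of all the level $d$ subgroups, the Torelli group, and prove that it is finitely generated if and only if $g\ne4$. This answers a question of Hirose and Kobayashi. It follows that for $g\ge5$ and every even $d\ge4$ the level $d$ subgroup is generated by one fixed finite set together with the $(d/2)$-th powers of $g(g-2)$ fixed products of two crosscap slides. In genus 3 and 4 the number of generators of the level $d$ subgroup is unbounded in $d$.
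\end{abstract}

\maketitle

\section{Introduction}
The Torelli group of a closed surface consists of the mapping classes which act trivially on integral homology. For orientable surfaces it is finitely generated in genus at least 3, by a theorem of Johnson \cite{John}, but not in genus 2 \cite{MM,Mess}. For the closed nonorientable surface $N_g$ of genus $g$, most of what is known concerns the level 2 subgroup $\Gamma_2(N_g)$ of the mapping class group $\M(N_g)$. Szepietowski \cite{Sz1} proved that it is generated by the crosscap slides of Lickorish \cite{Lick}, and later found a finite generating set \cite{Sz2}. Minimal generating sets were obtained in \cite{HS,AMPY}; see \cite{Kob2} for recent work. For the subgroup $\Gamma_d(N_g)$ acting trivially on $H_1(N_g;\Z_d)$, Kobayashi \cite{Kob1} gave normal generators, and finite generating sets when $d$ is a power of 2. Hirose and Kobayashi \cite{HK} found an infinite generating set for the Torelli group $\I(N_g)=\bigcap_d\Gamma_d(N_g)$ and left open whether a finite one exists. As far as we know, this had not been decided for any $g\ge4$.

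We decide it in every genus. Theorem \ref{main} states that \emph{$\I(N_g)$ is finitely generated if and only if $g\ne4$}. This extends the description of $\Gamma_2(N_g)$ by crosscap slides to all even levels at once: for $g\ge5$ and even $d\ge4$, the group $\Gamma_d(N_g)$ is generated by a finite set independent of $d$ and the $(d/2)$-th powers of $g(g-2)$ explicit products of two crosscap slides (Corollary \ref{level}). No such uniform statement holds in genus 3 or 4 (Corollary \ref{rank}).

The main step is to show that a mapping class acting on homology as a transvection has orbits in $\I(N_g)$ which lie in finitely generated subgroups. This is a nonabelian counterpart of the unipotence theorem of Gaifullin \cite{Gai} for the homology of orientable Torelli groups. As in his work, it comes from a complex of homologous curves and is combined with bounded generation of an arithmetic group. Other borrowed ideas are credited where they are used. Our proof does not produce an explicit finite generating set of $\I(N_g)$, and it would be interesting to have one, as well as to know the abelianization.

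After the preliminaries, Section \ref{s3} constructs finitely generated subgroups of $\I(N_g)$ attached to two-sided curves. Section \ref{s4} contains a connectivity result, which is applied to transvections in Section \ref{s5}. In Section \ref{s6} the problem is reduced to the stabiliser of a crosscap, and Section \ref{s7} deals with genus 5, where the induction starts. Genus 4 and the main theorem are treated in Section \ref{s8}.

\section{Preliminaries}
Let $N=N_g$, $g\ge3$, and write $\M$, $\Gamma_2$, $\I$ for $\M(N)$, $\Gamma_2(N)$, $\I(N)$. Curves are simple and closed, and are usually considered up to isotopy. A subscript denotes a stabiliser, as in $\M_a$ or $\I_a$. As in \cite{Sz1}, $N$ is a sphere with $g$ crosscaps in a row, $\mu_i$ is the one-sided curve in the $i$-th crosscap, $\alpha_i$ is the two-sided curve through crosscaps $i$ and $i+1$, and $\beta_j$ is the two-sided curve through the first $2j$ crosscaps. Mapping class groups of compact surfaces are finitely generated \cite{Chill,Kork,Stu}.

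\subsection{The action on homology.}
The group $H_1(N;\Z)$ is generated by the classes $c_i=[\mu_i]$, subject to $2(c_1+\dots+c_g)=0$. Its quotient $V$ by the torsion subgroup has basis $c_1,\dots,c_{g-1}$, and $V^*=H^1(N;\Z)$. Let $\rho\colon\M\to\GL(V)$ be the natural action. A \emph{transvection} is a map $x\mapsto x+\xi(x)y$ with $\xi(y)=0$.

Let $Y_{i;j}\in\Gamma_2$ be the crosscap slide pushing the $i$-th crosscap through the $j$-th. It preserves $\mu_k$ for $k\ne j$, sends $c_i$ to $-c_i$ and $c_j$ to $c_j+2c_i$, and fixes the other $c_k$. Thus, for distinct $i,j<g$, the matrix $\rho(Y_{i;g})$ is the sign change of $c_i$, and $\rho(Y_{i;j}Y_{i;g})$ is the square of the elementary matrix $e_{ij}$.

\begin{theorem}[\cite{McCP}, see also {\cite[Section 3]{HK}}]\label{MP}
The map $\rho$ induces an isomorphism of $\Gamma_2/\I$ onto the level $2$ congruence subgroup $\GL(V)[2]$. For every $m$, the group $\GL(m,\Z)[2]$ is generated by the matrices $e_{ij}^2$ and the sign changes.
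\end{theorem}

In particular $\I$ has finite index in $\ker\rho$. For odd $g$ the two groups coincide, since $\M$ preserves the orientation character $w_1$, which is then nonzero on the torsion class.

A co-oriented two-sided curve $a$ has a dual class $\xi_a\in V^*$, and the Dehn twist $T_a$ acts by $x\mapsto x\pm\xi_a(x)[a]$. Suppose that $a$ is nonseparating, so that $\xi_a$ is primitive. We call $a$ \emph{characteristic} if $N\backslash a$ is orientable, equivalently if $\xi_a\equiv w_1\pmod 2$, and \emph{standard} otherwise. Every standard curve is the image of $\alpha_1$ under a homeomorphism, and so has primitive class in $V$.

\begin{theorem}[Hirose--Kobayashi \cite{HK}]\label{HK}
For $g\ge5$ the group $\I$ is generated by the Dehn twists about boundaries of one-holed Klein bottles and the bounding pair maps about boundaries of two-holed tori, where in both cases the complement of the subsurface is connected and nonorientable.
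\end{theorem}

The generators of the first kind are squares of crosscap slides.

\subsection{The stabiliser of a crosscap.}
Let $\mu=\mu_1$. Collapsing $\mu$ to a point $x_0$ gives $N_{g-1}$. The blowup homomorphism $\varphi\colon\M(N_{g-1},x_0)\to\M$ of \cite{Sz1} has image $\M_\mu$. Let $\pi\colon\M(N_{g-1},x_0)\to\M(N_{g-1})$ forget $x_0$. The group $P_\mu=\varphi(\ker\pi)$ of crosscap pushes is finitely generated. It lies in $\Gamma_2$ and acts by maps $x\mapsto x+2\lambda(x)c_1$, $\lambda\in V^*$.

\begin{lemma}\label{blow}
$\pi(\varphi^{-1}(\I))=\I(N_{g-1})$.
\end{lemma}
\begin{proof}
We have $H_1(N_{g-1};\Z)=H_1(N;\Z)/\lr{c_1}$, which gives one inclusion. If $\pi(h)\in\I(N_{g-1})$, then $\varphi(h)$ acts by $x\mapsto x+\lambda(x)c_1$, and $\lambda$ is even because $w_1$ is preserved. This action can be cancelled by a product of the elements $Y_{1;j}^{\pm1}\in P_\mu$.
\end{proof}

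\subsection{Bounded sets and tame sets.}
Let $I$ be a normal subgroup of a group $G$. Suppose we are given a family of subsets of $I$, called \emph{bounded}, which contains the finite sets and is closed under passing to subsets, finite unions, generated subgroups, and conjugates by elements of $G$. Except in part of Section \ref{s7}, we take $(G,I)=(\M,\I)$ and call a set bounded if it lies in a finitely generated subgroup of $\I$. Our aim is then to show that $\I$ is bounded.

A subset $\Lambda\subset G$ is \emph{tame} if ${}^\Lambda X=\{hxh^{-1}:h\in\Lambda,\ x\in X\}$ is bounded for every bounded $X$. For the family just chosen it is enough to test one-element sets $X$. Finite sets and bounded sets are tame, and so are subsets, finite unions and finite products of tame sets. A subgroup $\Lambda$ is \emph{strongly tame} if it is tame and $\Lambda\cap I$ is bounded.

\begin{lemma}\label{tame}
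Each of the following subgroups of $G$ is strongly tame.
\begin{enumerate}
\item[(a)] $\lr{\Lambda,X}$, where $\Lambda$ is strongly tame and $X$ is bounded.
\item[(b)] A group with a strongly tame subgroup of finite index.
\item[(c)] A finitely generated tame group with finitely presented image in $G/I$.
\item[(d)] A finitely generated group $\Lambda$ whose image in $G/I$ is free abelian, with a basis represented by $t_1,\dots,t_m\in\Lambda$ such that each $\lr{t_j}$ is tame.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a) the group equals $K\Lambda$, where $K=\lr{{}^\Lambda X}$ is bounded. Part (b) is clear. In (c) the intersection with $I$ is the normal closure in the group of a finite set.

For (d), let $\Lambda_j=(\Lambda\cap I)\lr{t_1,\dots,t_j}$. We show by descending induction that $\Lambda_j$ is generated by $t_1,\dots,t_j$ and a bounded set $X_j$. For $j=m$ a finite set suffices. Given $X_j$, the group $\Lambda_{j-1}$ is generated by the conjugates of $t_1,\dots,t_{j-1}$ and $X_j$ by powers of $t_j$. So we may take for $X_{j-1}$ the conjugates of $X_j$ and of the commutators $t_jt_it_j^{-1}t_i^{-1}$ by powers of $t_j$. Hence $\Lambda_0=\Lambda\cap I$ is bounded, and $\Lambda=\Lambda_0\lr{t_1}\cdots\lr{t_m}$ is tame.
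\end{proof}

\subsection{A criterion for finite generation.}
Let $B$ be a finitely generated group and $\chi\colon B\to\R$ a nonzero homomorphism. Call $t\in B$ \emph{live} if $\chi(t)\ne0$. Call a subgroup $E$ \emph{$\chi$-closed} if $h\in E$ whenever $t$ is live and $t,hth^{-1}\in E$. Such a subgroup contains the centraliser of each of its live elements. The next lemma is a variant of the commutation criterion used in \cite{KMM}.

\begin{lemma}\label{BNS}
Let $\phi\colon B\to\Z^m$ be a homomorphism. Suppose that for every nonzero $\chi$ factoring through $\phi$ there is a live element $t_0$ which lies in no proper $\chi$-closed subgroup. Then $\ker\phi$ is finitely generated.
\end{lemma}
\begin{proof}
By the theorem of Bieri, Neumann and Strebel \cite{BNS} (see \cite{Str} for this form), it suffices to show that for each such $\chi$ the subgraph $\{\chi\ge0\}$ of the Cayley graph of $B$, for some finite generating set, is connected. We may assume that $t_0$ is a generator and $\chi(t_0)>0$.

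A \emph{ray} is an infinite edge path along which $\chi\to+\infty$. Two rays are equivalent if, for every $r$, they eventually lie in the same component of $\{\chi\ge r\}$. The group $B$ acts on the equivalence classes. A live element $t$ determines the class $e(t)$ of a ray through the positive powers of $t$ or of $t^{-1}$, and $he(t)=e(hth^{-1})$. If a live $t$ fixes a class $e$, then $e=e(t)$, as one sees by translating a ray of $e$ starting at $1$ by powers of $t$. Therefore the stabiliser of $e(t_0)$ is $\chi$-closed, and equals $B$. If $\chi(h)\ge0$, the ray $(ht_0^k)_{k\ge0}$ lies in $\{\chi\ge0\}$ and is equivalent to $(t_0^k)_{k\ge0}$. So $h$ is joined to $1$ in $\{\chi\ge0\}$.
\end{proof}

\section{The pushing group of a two-sided curve}\label{s3}
In this section $g\ge5$ and $a$ is a standard curve. Let $\M_a^+$ be the subgroup of $\M_a$ preserving the orientation and the sides of $a$. It has finite index and contains $\I_a$.

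Cut $N$ along $a$ and cap the boundary circles by discs with centres $p$ and $q$. This gives a closed nonorientable surface $F$ of genus $n=g-2\ge3$. Let $\M^+(F,p,q)$ consist of the mapping classes fixing $p$, $q$ and the local orientations at these points. Regluing defines an epimorphism $\M^+(F,p,q)\to\M_a^+/\lr{T_a}$. Let $B$ be the kernel of $\M^+(F,p,q)\to\M(F)$. By the Birman exact sequence \cite{Kork}, $B=U_pU_q$, where the normal subgroup $U_p$ consists of the pushes of $p$ along two-sided loops in $F\backslash\{q\}$, and likewise for $U_q$. These groups are generated by finitely many pushes along simple two-sided loops.

Let $G_a\subset\M_a^+$ be the preimage of the image of $B$, and put
\[\PP_a=G_a\cap\I.\]
Both groups are normal in $\M_a^+$, so
\begin{equation}\label{comm}
[G_a,\I_a]\subset\PP_a.
\end{equation}
Let $A\supset a$ be a one-holed torus with complement $N'$. In $F$ it becomes a disc containing $p$ and $q$. Therefore pushes of $A$ along two-sided loops belong to $G_a$, and
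\begin{equation}\label{levi}
\M_a^+=G_a\,\M(N'),
\end{equation}
where $\M(N')$ stands for its image in $\M$. Each generator in Theorem \ref{HK} lies in $\PP_a$ for any nonseparating two-sided curve $a$ of its Klein bottle or torus. Thus $\I$ is the normal closure of $\PP_a$ in $\M$.

For orientable surfaces, finite generation of the stabiliser of a curve in the Torelli group is a result of Stylianakis \cite{Sty}. We need the following related statement.

\begin{prop}\label{Pa}
The group $\PP_a$ is finitely generated.
\end{prop}
\begin{proof}
Put $v=[a]\in V$ and $\xi=\xi_a$, and choose $x_0\in V$ with $\xi(x_0)=1$. The group $V_F=\ker\xi/\Z v$ is $H_1(F;\Z)$ modulo torsion. Elements $f\in G_a$ fix $v$ and $\xi$ and act trivially on $V_F$. The formulas
\[f(x_0)\equiv x_0+\phi_1(f)\pmod{\Z v},\qquad f(y)=y+\phi_2(f)(y)\,v\quad(y\in\ker\xi)\]
therefore define a homomorphism $\phi=(\phi_1,\phi_2)\colon G_a\to V_F\oplus V_F^*$. Its kernel is $(G_a\cap\ker\rho)\times\lr{T_a}$. We regard $\phi$ as defined on $B$. It suffices to show that its kernel in $B$ is finitely generated, and we use Lemma \ref{BNS}.

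The push of $p$ or $q$ along a simple two-sided loop $\gamma$ is $T_{\gamma'}T_{\gamma''}^{-1}$, where $\gamma'$, $\gamma''$ and $a$ bound a pair of pants. The value of $\phi$ on it is $(\pm[\gamma],\pm\xi_\gamma)$. Let $\chi=\chi_1\phi_1+\chi_2\phi_2\ne0$, with $\chi_1,\chi_2$ linear. In each of two cases we choose a live $t_0\in U_p$ and show that a $\chi$-closed subgroup $E\ni t_0$ contains $U_p$. Since $U_p$ is normal, this gives $E=B$. Note that the image of $\M(F)$ in $\GL(V_F)$ has finite index, so its Zariski closure contains $\SL(V_F\otimes\R)$. Hence finitely many nonzero vectors or covectors can be moved off a given hyperplane simultaneously.

\emph{Case 1: $\chi_1\ne0$.} Represent $F$ as a sphere with poles $p,q$ and $n$ crosscaps on the equator, chosen so that $\chi_1$ is nonzero on each of their classes. Let $p_i$ and $q_i$ be the pushes of $p$ and $q$ along the meridian to the $i$-th crosscap, through it, and back. Then $p_i$ commutes with $q_j$ for $i\ne j$, and all $p_i^2$, $q_i^2$ are live. Take $t_0=p_1^2$. Since $n\ge3$, these commutations put all $p_i^2$ and $q_i^2$ in $E$. The elements $p_ip_j$ generate $U_p$, and $p_ip_j$ commutes with $q_k^2$ for $k\ne i,j$. So $U_p\subset E$.

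\emph{Case 2: $\chi_1=0$.} Represent $F$ as the connected sum of $\R^2/\Z^2$ and a nonorientable surface $F'$, formed in a small disc about the origin, with $p=(\frac14,\frac14)$ and $q=(\frac34,\frac34)$. We may assume that $\chi_2$ is nonzero on the classes dual to the horizontal and to the vertical circle. Let $x_p,x_q$ be the horizontal pushes of $p,q$ in the positive direction, and $y_p,y_q$ the vertical ones. They are live, and $[x_p,x_q]=[y_p,y_q]=1$.

Let $Z$ be the horizontal annulus between heights $\frac15$ and $\frac45$, with boundary circles $z',z''$. The corresponding subsurface of $N$ is $Z$ with a tube attached at $p$ and $q$. We may assume that it is nonorientable: otherwise apply to the whole picture a push of $q$ along a one-sided loop. Then $[z']-[z'']=\pm2v$, so $x_px_q=(T_{z'}T_{z''}^{-1})^{\pm1}$ has $\phi_2=\pm2\xi_{z'}$, and is live.

Take $t_0=x_p$. Then $x_q$ and $x_px_q$ lie in $E$. Pushing $p$ downwards around the vertical circle deforms the horizontal loop at $q$ into a loop contained in $Z$. So a conjugate of $x_q$ by $y_p^{\pm1}$ commutes with $x_px_q$, and lies in $E$. Hence $y_p\in E$, and then $y_q\in E$. For a loop $\gamma$ in $F'$, let $\gamma_p$ push $p$ along the diagonal to the origin, along $\gamma$, and back. It commutes with $x_q$ and $y_q$. Consequently $E$ contains $\gamma_p$ for two-sided $\gamma$, and $\gamma_px_p\gamma_p^{-1}$, $\gamma_py_p\gamma_p^{-1}$ for every $\gamma$. These elements generate $U_p$.
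\end{proof}

\section{Curves dual to a cohomology class}\label{s4}
In this section $g\ge4$ and $\xi\in V^*$ is primitive. A \emph{$\xi$-curve} is a co-oriented curve $a$ with $\xi_a=\xi$.

Genus 4 requires an auxiliary graph. A \emph{pair} in $N_4$ consists of two disjoint two-sided curves with connected complement; this complement is a four-holed sphere. A \emph{triple} consists of three disjoint curves any two of which form a pair. Let $\F$ be the graph whose vertices are the pairs and the triples, each triple being joined to its three pairs. A curve \emph{occurs} in a component of $\F$ if it belongs to one of its vertices.

Let $\sim$ be the equivalence relation on $\xi$-curves generated by disjointness and, if $g=4$, by occurring in the same component of $\F$. The next result is a nonorientable version of the connectivity of the complex of homologous curves. Its proof follows the band surgery method of Hatcher and Margalit \cite{HM}.

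\begin{prop}\label{conn}
There exist $\xi$-curves, and they are all equivalent.
\end{prop}
\begin{proof}
A \emph{system} is a co-oriented closed 1-submanifold $m$ dual to $\xi$. Cutting $N$ along $m$ gives \emph{regions}, whose boundary circles have signs determined by the co-orientation. We use three moves.
\begin{itemize}
\item A \emph{join} is the band sum $m\mapsto m_\alpha$ along a \emph{joining arc} $\alpha$, that is, an arc in a region connecting two different boundary circles of the same sign. It lowers the number of components by one. The \emph{type} of $\alpha$ is this pair of circles.
\item A \emph{deletion} removes a component which is the whole boundary of a region.
\item A \emph{slide} replaces a component by its band sum with $\partial\Sigma$, where $\Sigma\subset N\backslash m$ is a subsurface with one boundary circle.
\end{itemize}
Two systems are preimages of a regular value under homotopic maps $N\to S^1$. A generic homotopy relates them by isotopies, births and deaths of trivial circles, and band moves. A band move is a join, the inverse of a join, or a slide across a M\"obius strip. So any two systems are related by our moves and their inverses.

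The regions and components of $m$ are the vertices and edges of a connected directed graph, from which $\xi$ is pulled back. If there is no joining arc, this graph is a directed path or cycle, and primitivity forces it to be a single loop. So every system with $k\ge2$ components has a joining arc, and $\xi$-curves exist.

We define, by induction on $k$, an equivalence class $[m]$ of $\xi$-curves which is unchanged by the moves. For $k=1$ it is the class of $m$. For $k\ge2$ we put $[m]=[m_\alpha]$, and must show that this does not depend on $\alpha$ and is unchanged by deletions. Invariance under a slide then follows by choosing $\alpha$ disjoint from $\Sigma$ and from the band.

Suppose first that a deletion $m\mapsto m^0$ is possible. If $\alpha$ ends on the deleted component, then $m_\alpha$ is a slide of $m^0$. Otherwise $m^0_\alpha$ arises from $m_\alpha$ by a deletion. In both cases $[m_\alpha]=[m^0]$, as required.

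Now suppose that no deletion is possible. Then there are at least two types. Indeed, if there were only one, at a vertex of in-degree 2 say, then all out-degrees would be at most 1. So some vertex would have in-degree 0, and would allow a deletion. Call two joining arcs \emph{compatible} if they are disjoint and of different types. For compatible arcs we have $[m_\alpha]=[m_\beta]$. If they connect different pairs of components of $m$, both joins can be performed in either order. If they connect the same pair, then they lie on opposite sides of it, and $m_\alpha$, $m_\beta$ differ by a slide.

If two regions contain joining arcs, the compatibility graph is connected and we are done. So let all joining arcs lie in one region $\Omega$. Collapse its boundary circles to marked points $p_1,p_2,\dots$, and let $\alpha$ be a joining arc from $p_1$ to $p_2$. Every joining arc of another type is compatible with an arc of the type of $\alpha$, and all arcs of this type are images of $\alpha$ under pushes of $p_1$. So it suffices to show that these pushes preserve the component $C$ of $\alpha$ in the compatibility graph. Let $\beta$ be compatible with $\alpha$ and not end at $p_1$. The pushes of $p_1$ are generated by those along loops missing $\beta$, which preserve $C$, and the push along any one loop crossing $\beta$ once. There are three cases.

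(i) Three marked points $p_1,p_2,p_3$ have the same sign. Choose $\beta$ from $p_2$ to $p_3$ and $\gamma$ from $p_1$ to $p_3$, with $\alpha,\beta,\gamma$ pairwise compatible. The loop following $\gamma$ and encircling $p_3$ crosses $\beta$ once, and its push fixes $\gamma\in C$.

(ii) There are two points of each sign, and $\Omega$ is not planar. Let $\beta$ join $p_3$ to $p_4$. Using a handle or a crosscap, choose loops $x_1$ at $p_1$ and $x_3$ at $p_3$ which cross once, such that $x_1$ misses $\beta$, while $x_3$ misses $\alpha$ and the interior of $\beta$. Both pushes preserve $C$. The conjugate of the first by the second is a push of $p_1$ along a loop crossing $\beta$ once.

(iii) $\Omega$ is a four-holed sphere with two circles of each sign. Here we argue differently. Every other region has one circle of each sign, so the directed graph consists of two cycles through $\Omega$. Suppose that some other region is not an annulus. Move it into $\Omega$, by successive slides of the components separating it from $p_3$ or $p_4$ along its cycle. This does not move the components at $p_1,p_2$, and gives a system $m^*$ as in (ii). For arcs $\alpha,\alpha'$ from $p_1$ to $p_2$ we obtain $[m_\alpha]=[m^*_\alpha]=[m^*_{\alpha'}]=[m_{\alpha'}]$, which suffices.

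If all the other regions are annuli, then $g=4$ and $m$ consists of $k_1$ copies of $a_1$ and $k_2$ copies of $a_2$, where $\{a_1,a_2\}$ is a pair and, say, $k_1\ge k_2$. A joining arc $\alpha$ produces a curve $a_3$ completing a triple. Repeating the join along parallel arcs leads from $m_\alpha$ to $k_1-k_2$ copies of $a_1$ and $k_2$ copies of $a_3$. Continuing with the Euclidean algorithm, we reach a $\xi$-curve which occurs in the component of $\F$ containing $\{a_1,a_2\}$. Its class is $[m_\alpha]$, and does not depend on $\alpha$.
\end{proof}

\section{The action of transvections}\label{s5}
In this section $g\ge5$.

\begin{prop}\label{transv}
If $t\in\M$ and $\rho(t)$ is a transvection, then $\lr{t}$ is tame.
\end{prop}
\begin{proof}
Let $\xi\in V^*$ be primitive with $\xi\not\equiv w_1\pmod2$, so that all $\xi$-curves are standard. For $y\in H_1(N;\Z)$ with $\xi(y)=0$, let $\tau_y$ be the automorphism $x\mapsto x+2\xi(x)y$ of $H_1(N;\Z)$.

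Let $a$ be a $\xi$-curve, and $\Sigma$ a connected nonorientable subsurface of $N\backslash a$ with a boundary circle parallel to $a$. We first observe:
\begin{itemize}
\item[$(*)$] if $y$ comes from $H_1(\Sigma;\Z)$, then $\tau_y$ is induced by an element of $G_a$ supported in $\Sigma$.
\end{itemize}
Indeed, $\tau_y$ is additive in $y$, and $H_1(\Sigma;\Z)$ is spanned by one-sided curves $\nu$. If $a''$ is a slide of $a$ across a neighbourhood of $\nu$ within $\Sigma$, then $T_{a''}T_a^{-1}\in G_a$ induces $\tau_{\pm[\nu]}$.

Fix $y$. By $(*)$ with $\Sigma=N\backslash a$, each $\xi$-curve $a$ has an element $t_a\in G_a$ inducing $\tau_y$. For $s,s'\in\M$ inducing $\tau_y$, write $s\approx s'$ if $\{s^k{s'}^{-k}:k\in\Z\}$ is bounded. This is an equivalence relation.

\emph{Step 1. If $s\in\M_a^+$ induces $\tau_y$, then $s\approx t_a$.} We have $s=ft_a$ with $f\in\I_a$. The element $s^kt_a^{-k}$ is a product of conjugates of $f^{\pm1}$ by powers of $t_a$. By (\ref{comm}) it lies in $\lr{\PP_a,f}$, which is finitely generated by Proposition \ref{Pa}.

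\emph{Step 2. If $a,a'$ are disjoint $\xi$-curves, then $t_a\approx t_{a'}$.} The two curves cut $N$ into subsurfaces $\Sigma_1,\Sigma_2$, at least one of which is nonorientable, and $y$ is a sum of classes coming from them. If both are nonorientable, $(*)$ gives an element of $\M_a^+\cap\M_{a'}^+$ inducing $\tau_y$, and Step 1 applies.

Otherwise, inserting intermediate curves, we may assume that $\Sigma_1$ is a two-holed torus. Let $A\subset\Sigma_1$ be a one-holed torus. Then $y$ is the sum of a class from $\Sigma_2$ and a multiple of $[e]$, for a nonseparating curve $e\subset A$. By $(*)$, $\tau_y$ is induced by some $s$ supported in $N\backslash(a\cup e)$. Since $\Sigma_2$ is nonorientable, there is a two-sided simple loop at $A$ crossing each of $a,a'$ once. The push $f$ of $A$ along it, in the appropriate direction, is a bounding pair map with $f(a)=a'$, and $f\in\PP_e$. As $s$ normalises $\PP_e$, we have $fs^kf^{-1}s^{-k}\in\PP_e$ for all $k$. By Step 1 and Proposition \ref{Pa},
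\[t_a\approx s\approx fsf^{-1}\approx t_{a'}.\]

\emph{Step 3.} Let $f\in\I$ be arbitrary. Then $f(a)$ is a $\xi$-curve, so Steps 1 and 2 and Proposition \ref{conn} give $ft_af^{-1}\approx t_{f(a)}\approx t_a$. This says that $\{ft_a^kf^{-1}t_a^{-k}:k\in\Z\}$ is bounded. Hence $\lr{t_a}$ is tame.

Finally, let $\rho(t)$ be $x\mapsto x+\xi(x)y$, with $\xi$ primitive. If $y=0$, a power of $t$ lies in $\I$ and the claim is clear, so let $y\ne0$. Some power $t^{2k}$, $k\ge1$, lies in $\Gamma_2$. If $\xi\not\equiv w_1$, then by Theorem \ref{MP} it is congruent modulo $\I$ to an element $t_a$ as above, and Lemma \ref{tame}(a,b) applies. If $\xi\equiv w_1$, write $\xi=\xi_1+\xi_2$, where $\xi_1,\xi_2$ are part of a basis of the annihilator of $y$. Neither is congruent to $w_1$. So $t^{2k}$ is congruent modulo $\I$ to $t_1t_2$, where $t_i\in\Gamma_2$ acts by $x\mapsto x+2k\xi_i(x)y$ and $\lr{t_i}$ is tame. Now apply Lemma \ref{tame}(d) to $\lr{t_1,t_2}$, and then parts (a) and (b).
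\end{proof}

\begin{cor}\label{Pmu}
The group $P_\mu\cap\I$ is bounded.
\end{cor}
\begin{proof}
The subgroup of $P_\mu$ fixing $c_1$ has index 2, and its image modulo $\I$ is a free abelian group of transvections. Apply Lemma \ref{tame}(d).
\end{proof}

\section{Reduction to the stabiliser of a crosscap}\label{s6}
We still assume $g\ge5$. The argument of this section uses general position for unimodular vectors, in the manner of van der Kallen \cite{vdK}.

\begin{lemma}\label{sieve}
Let $W_1,\dots,W_7$ be direct summands of rank at most $2$ in $\Z^n$, $n\ge4$, and let $\bar w\in\Z_2^n$ lie in none of their reductions modulo $2$. Then there is $w\equiv\bar w\pmod2$ whose image in each $\Z^n/W_k$ is primitive.
\end{lemma}
\begin{proof}
Call a vector \emph{good at} a prime $\ell$ if it lies in no $W_k$ modulo $\ell$. Such vectors exist for odd $\ell$, because $7\ell^2<\ell^n$. Choose $w_0\notin\bigcup W_k$. Let $S$ be the finite set consisting of $2,3,5,7$ and the primes at which $w_0$ is not good. Choose $w_1\equiv\bar w\pmod 2$ good at all primes of $S$, and such that $w_0,w_1$ are linearly independent in each $\Z^n/W_k$. For all but finitely many $\ell$ they remain independent modulo $\ell$, and then $w_1+tw_0$ is good at $\ell$ for every $t$. At any prime outside $S$, each $W_k$ excludes at most one residue of $t$. By the Chinese remainder theorem there is $t$, divisible by the primes of $S$, such that $w=w_1+tw_0$ is good at every prime.
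\end{proof}

\begin{prop}\label{reduce}
If $\I_\mu$ is bounded, then $\I$ is finitely generated.
\end{prop}
\begin{proof}
Put $Q=\GL(V)[2]$. For $J\subset\{1,2,3\}$, let $G_J$ be the subgroup of $\Gamma_2$ preserving $\mu_j$ for all $j\in J$, and $Q_J$ the subgroup of $Q$ preserving $\pm c_j$ for all $j\in J$. We need three facts.

(1) $\rho(G_J)=Q_J$. Indeed, by Theorem \ref{MP}, $Q_J$ is generated by the sign changes and the $e_{kl}^2$ with $l\notin J$, and these come from the slides $Y_{k;l}$ with $l\notin J$.

(2) Let $i\notin J$, $i\le 3$, and $w\equiv c_i\pmod2$. If $w$ and the $c_j$, $j\in J$, are part of a basis, then $w\in Q_Jc_i$. To see this, take a matrix fixing the $c_j$ and sending $c_i$ to $w$, and correct its reduction modulo 2 by a matrix fixing the $c_j$ and $c_i$.

(3) $G_1,G_2,G_3$ are tame. By the theorem of Carter and Keller \cite{CK}, $\SL(g-2,\Z)$ is a finite product of cyclic groups generated by elementary matrices, as $g-2\ge3$. So the stabiliser of $\pm c_i$ in $\GL(V)$ is the product of finitely many cyclic groups of transvections and a finite set. Its normal subgroup $Q_i$ contains the squares of these transvections. Moving the odd parts of the exponents to the right, we see that $G_i$ lies in a finite union of sets
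\[(G_i\cap\I)\lr{t_1}\cdots\lr{t_r}h,\]
where the $t_j\in G_i$ act as transvections. The group $G_i\cap\I$ is conjugate to $\I_\mu$, so Proposition \ref{transv} applies.

Let $G'=\lr{G_1,G_2}$. Given $A\in Q$, Lemma \ref{sieve} provides $w\equiv c_2\pmod 2$ such that both $(c_1,w)$ and $(Ac_1,w)$ extend to bases. Applying (2) twice, we get $A\in Q_1Q_2Q_1$. By (1),
\begin{equation}\label{121}
\rho(G')=Q,\qquad G'=(G'\cap\I)\,G_1G_2G_1.
\end{equation}
Schreier's lemma now shows that $G'\cap\I$ is generated by elements $f\in\I$ of the form $f=g_1\cdots g_7$, with $g_k\in G_1$ for odd $k$ and $g_k\in G_2$ for even $k$. We show that these form a bounded set.

Put $h_k=g_1\cdots g_k$ and $h_0=1$. By Lemma \ref{sieve} there is $w\equiv c_3\pmod2$ such that $(h_kc_1,h_kc_2,w)$ extends to a basis for $0\le k\le6$. By (1) and (2) there are $z_k\in G_{\{1,2\}}$ with $h_kz_kc_3=w$. As $h_7=f\in\I$, this also holds for $z_7=z_0$. If $g_k\in G_j$, $j\in\{1,2\}$, then $z_{k-1}^{-1}g_kz_k$ lies in $G_j$ and fixes $c_3$. By (1) it equals $i_ky_k$, with $i_k\in G_j\cap\I$ and $y_k\in G_3$. Therefore
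\[z_0^{-1}fz_0=i_1y_1\cdots i_7y_7\in K=\lr{{}^{G_3}(\I_{\mu_1}\cup\I_{\mu_2}),\ \I_{\mu_3}},\]
because $y_1\cdots y_7\in G_3\cap\I$. Thus $f\in{}^{G_1}K$, and this set is bounded by (3).

So $G'\cap\I$ is bounded, and $G'$ is strongly tame by (\ref{121}). The finitely generated group $\Gamma_2=G'\I$ is generated by $G'$ and a finite subset of $\I$. By Lemma \ref{tame}(a), $\I$ is bounded.
\end{proof}

\section{The surface of genus five}\label{s7}
In this section $N=N_5$. We will show that $\I_\mu$ is bounded, although it maps onto $\I(N_4)$, which is not finitely generated. The first lemma imitates the proof that $K_2$ is central in the Steinberg group \cite{Mil}.

\begin{lemma}\label{Ma}
For every standard curve $a$, the group $\M_a$ is tame.
\end{lemma}
\begin{proof}
Since $\ker\rho=\I$, the proof of Proposition \ref{Pa} shows that $G_a/\PP_a\lr{T_a}$ is abelian. It is generated by finitely many elements $T_{\gamma'}T_{\gamma''}^{-1}$ with $\gamma',\gamma''$ disjoint. So $G_a$ lies in the product of $\PP_a$ and finitely many cyclic groups generated by Dehn twists. It is tame by Propositions \ref{Pa} and \ref{transv}.

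Take $a=\alpha_1$ and $b=\alpha_2$, and let $N'$ be the complement of a neighbourhood of $a\cup b$. Let $L$ be the subgroup of all $f\in\I$ such that ${}^{\M(N')}\{f\}$ is bounded. It is normalised by $\M(N')$ and contains $\PP_a$. Since $\M(N')$ normalises the tame groups $G_a$ and $G_b$, these normalise $L$ too. By (\ref{levi}), $L$ is normalised by $\M_a^+$ and $T_b$. These generate $\M$, since all of Chillingworth's generators $T_{\alpha_i}$, $T_{\beta_j}$, $Y_{4;5}$ \cite{Chill} other than $T_b$ lie in $\M_a^+$. So $L$ contains the normal closure $\I$ of $\PP_a$. Thus $\M(N')$ is tame, and so is $\M_a$ by (\ref{levi}).
\end{proof}

Put $\bM=\M(N_4)$ and $\bI=\I(N_4)$. Call a subset of $\bI$ \emph{small} if it lies in $\pi(\varphi^{-1}(K))$ for some finitely generated $K\subset\I$. By Lemma \ref{blow}, the small sets satisfy our axioms for bounded sets in $(\bM,\bI)$. For subgroups of $\bM$, tameness refers to this family. From now on $V$, $\rho$ and all curves refer to $N_4$, and $\beta=\beta_2$ is the characteristic curve through all four crosscaps.

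\begin{lemma}\label{small}
\begin{enumerate}
\item[(a)] For every nonseparating two-sided curve $e$, the group $\bM_e$ is strongly tame.
\item[(b)] Suppose that $\Lambda\subset\bM$ is generated by a finite set and a small set, and fixes the dual class of a characteristic curve. Then $\Lambda\cap\bI$ is small.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Each element of $\bM_e$ lifts to an element of $\M$ preserving $e$, which is standard in $N_5$. So $\bM_e$ is tame by Lemma \ref{Ma}. The group $\rho(\bM_e)$ is finitely generated and preserves $\pm\xi_e$. It is therefore an extension of a finitely generated virtually free group by a finitely generated virtually abelian group, and is finitely presented. Apply Lemma \ref{tame}(c).

(b) We may assume that the curve is $\beta$. It is disjoint from $\alpha_1,\alpha_2,\alpha_3$. The twists $T_{\alpha_1},T_{\alpha_2}$ generate $\SL(\ker\xi_\beta)$. Since $[\alpha_3]=-[\alpha_1]$ in $V$, one of $T_{\alpha_1}T_{\alpha_3}^{\pm1}$ is a nontrivial transvection which is the identity on $\ker\xi_\beta$. It follows that $\rho(\bM_\beta)$ has finite index in the stabiliser of $\pm\xi_\beta$. The finite part of the generating set of $\Lambda$ thus generates a group with a finite index subgroup in $\lr{\bM_\beta,X}$, for a finite $X\subset\bI$. The claim follows from (a) and Lemma \ref{tame}(a,b).
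\end{proof}

The next lemma is analogous to the description of the complex of cycles in orientable genus 2 given in \cite{BBM}.

\begin{lemma}\label{farey}
Let $\F_0$ be a component of $\F$, with stabiliser $\Ss\subset\bM$. Then $\Ss\cap\bI$ is small. Moreover, it acts transitively on the curves with a given dual class which occur in $\F_0$.
\end{lemma}
\begin{proof}
Let $z=\{a_1,a_2\}$ be a pair in $\F_0$. The classes $\xi_1,\xi_2$ of its curves are a basis of a summand $\Pi\subset V^*$. The nonperipheral curves in the four-holed sphere complementary to $z$ are of three kinds, according to how they partition its boundary. Curves of one kind separate $N_4$. Those of the other two kinds complete $z$ to a triple, and have classes $\pm(\xi_1+\xi_2)$ and $\pm(\xi_1-\xi_2)$ respectively. Let $\delta$ be separating, and let $\epsilon$ be of another kind and meet $\delta$ twice. Modulo boundary twists, $T_\delta$ and $T_\epsilon$ generate the mapping class group of the four-holed sphere, which is transitive on each kind. So the normal closure of $T_\delta$ in that group is transitive on the curves of the kind of $\epsilon$. It is contained in $\bI_z$.

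Let $\mathcal T$ be the tree whose vertices are the edges and triangles of the Farey tessellation of $\Pi$, joined by incidence. Taking dual classes up to sign maps $\F_0$ onto $\mathcal T$. We have just seen that neighbours of a vertex $z$ with the same image are equivalent under $\bI_z$; for a triple this is vacuous. Hence backtracking can be removed from the image of a path, at the cost of moving its endpoint by an element of $\Ss\cap\bI$. So vertices with the same image are equivalent under $\Ss\cap\bI$. The vertices of $\mathcal T$ containing a given class $\pm\xi$ span a line, and along a path in $\F_0$ over this line the curve of class $\pm\xi$ does not change. This proves the transitivity statement.

Let $P$ be the stabiliser of $\Pi$ in $\GL(V)$. We claim that $\rho(\Ss)$ has finite index in $P$. There are finitely many topological types of pairs, so $\Ss$ has finitely many orbits on the pairs of $\F_0$, and its image in $\GL(\Pi)$ has finite index. The kernel of $P\to\GL(\Pi)$ is virtually the group of transvections $x\mapsto x+\eta(x)u$, $\eta\in\Pi$, where $u$ spans the annihilator of $\Pi$. The three classes of a triple are distinct modulo 2, so at least two of its curves are standard. The twists about them lie in $\Ss$ and generate a finite index subgroup of this kernel. This proves the claim.

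Choose a characteristic curve whose class $\xi'$ is not in $\Pi$, and let $\Ss'$ be the stabiliser of $\xi'$ in $\Ss$. It contains $\Ss\cap\bI$. Since $\Pi\oplus\Z\xi'$ has finite index in $V^*$, the claim shows that the image of $\Ss'$ in $\GL(\Pi)$ has finite index. So $\Ss'$ acts on $\mathcal T$, and hence on the connected graph $\F_0$, with finite quotient. It is therefore generated by a finite set and finitely many vertex stabilisers $\Ss'_z$. Each $\Ss'_z$ has finite image in $\GL(V)$, so contains $\bI_z$ with finite index, and $\bI_z$ is small by Lemma \ref{small}(a). By Lemma \ref{small}(b), $\Ss'\cap\bI=\Ss\cap\bI$ is small.
\end{proof}

\begin{prop}\label{five}
The group $\I(N_5)$ is finitely generated.
\end{prop}
\begin{proof}
Let $K$ be generated by $\bI_\beta$ and the groups $\Ss\cap\bI$, for all components of $\F$ in which $\beta$ occurs. These components form finitely many orbits under $\bM_\beta$. So $K$ is small, by Lemmas \ref{small}(a) and \ref{farey}.

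We show that $K=\bI$. Let $f\in\bI$ and $\xi=\xi_\beta$. The complement of a $\xi$-curve is a two-holed torus, so disjoint $\xi$-curves are isotopic. By Proposition \ref{conn} there are $\xi$-curves $\beta=a_0,\dots,a_r=f(\beta)$ such that consecutive ones occur in a common component of $\F$. If $a_j=k(\beta)$ with $k\in K$, then $k^{-1}(a_{j+1})$ and $\beta$ occur in a common component, so $a_{j+1}\in K\beta$ by Lemma \ref{farey}. Hence $f\in K\bI_\beta=K$.

Thus $\bI$ is small. This means that $\I_\mu$ lies in the group generated by $P_\mu\cap\I$ and a finitely generated subgroup of $\I$. Corollary \ref{Pmu} and Proposition \ref{reduce} complete the proof.
\end{proof}

\section{The Torelli group and the level $d$ subgroups}\label{s8}
We first treat the exceptional genus.

\begin{prop}\label{four}
The group $\I(N_4)$ maps onto an infinite abelian group of exponent $2$. The minimal number of generators of $\Gamma_d(N_4)$ tends to infinity with $d$.
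\end{prop}
\begin{proof}
Let $R$ be the involution of $N_4$ induced by the reflection of the sphere in a plane through the centres of the crosscaps \cite{Sz1}. It acts as $-1$ on $H_1(N_4;\Z)$. Its fixed set consists of one isolated point in each crosscap and one nonseparating two-sided curve passing through all of them, which we call the oval. The quotient orbifold is a disc with mirror boundary and four cone points.

The group $\M(N_4)$ acts smoothly and properly on the Teichm\"uller space of $N_4$, which is diffeomorphic to $\R^6$. The fixed set of $R$ is the Teichm\"uller space of the quotient orbifold \cite{MS}, a closed submanifold which is a cell of dimension $-3+2\cdot4=5$. So each conjugate $R'$ of $R$ has a \emph{wall} of fixed points, separating the space into two halves which $R'$ interchanges. The walls are locally finite. They are also pairwise disjoint. Indeed, if $R'$ and $R''$ fix a common point, then $R'R''\in\I(N_4)$ has finite order. Its orientation preserving lift to the orientable double cover acts trivially on the invariant part of rational homology, and hence on the anti-invariant part, which is dual to it. A periodic map of a closed orientable surface of genus 3 acting trivially on homology is trivial, so $R'=R''$. Since walls are connected, each $R'$ has a well defined oval up to isotopy. Let $\pm\xi(R')$ be its dual class. These classes form an infinite set, by Theorem \ref{MP}.

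Let $\Lambda=\lr{\I(N_4),R}$ or $\Lambda=\lr{\Gamma_d(N_4),R}$. It contains all conjugates of $R$. Let $O$ be a $\Lambda$-conjugacy class of these, and $x$ a point on no wall. The parity of the number of walls from $O$ which separate $x$ from $fx$ defines a homomorphism $\theta_O\colon\Lambda\to\Z_2$, independent of $x$. Taking $x$ near the wall of $R'$, we see that $\theta_O(R')\ne0$ exactly when $R'\in O$. So $\Lambda$ maps onto $\bigoplus_O\Z_2$.

In the first case $\pm\xi(R')$ is an invariant of the class $O$, so there are infinitely many classes. In the second case $\pm\xi(R')$ modulo $d$ is an invariant, so the number of classes tends to infinity with $d$. Both claims follow, as $\I(N_4)$ and $\Gamma_d(N_4)$ have index at most 2 in the respective groups $\Lambda$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
The Torelli group $\I(N_g)$ is finitely generated if and only if $g\ne4$. For $g\ge5$ it is generated by a finite set $X_g$ consisting of squares of crosscap slides and bounding pair maps.
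\end{theorem}
\begin{proof}
For $g\le2$ the mapping class group is finite \cite{Lick}, and for $g=3$ the map $\rho$ is an isomorphism onto $\GL(2,\Z)$ \cite{BC}. The cases $g=4$ and $g=5$ are Propositions \ref{four} and \ref{five}.

Let $g\ge6$, and assume that $\I(N_{g-1})$ is finitely generated. By Lemma \ref{blow}, $\I_\mu$ is generated by $P_\mu\cap\I$ and lifts of finitely many generators of $\I(N_{g-1})$. It is bounded by Corollary \ref{Pmu}, so $\I(N_g)$ is finitely generated by Proposition \ref{reduce}. Finally, finitely many of the generators in Theorem \ref{HK} then suffice.
\end{proof}

Recall that $T_{\alpha_i}^2$ is a product of two crosscap slides \cite[Lemma 3.1]{Sz1}.

\begin{cor}\label{level}
For $g\ge5$ and every even $d\ge4$, the group $\Gamma_d(N_g)$ is generated by $X_g$ and the $g(g-2)$ elements
\[(Y_{i;j}Y_{i;g})^{d/2}\quad(i,j\le g-1,\ i\ne j),\qquad (T_{\alpha_i}^2)^{d/2}\quad(i\le g-2).\]
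\end{cor}
\begin{proof}
These elements lie in $\Gamma_d(N_g)$. By Theorem \ref{MP} it suffices to show that their images generate the level $d$ congruence subgroup of $\SL(g-1,\Z)$. Those of the first kind map to the matrices $e_{ij}^d$. By theorems of Tits \cite{Tits} and Mennicke \cite{Men}, the group generated by these matrices contains the level $d^2$ subgroup. The quotient of the level $d$ subgroup by the level $d^2$ subgroup is the additive group of traceless matrices over $\Z_d$. In it, the $e_{ij}^d$ give all off-diagonal matrices, and $T_{\alpha_i}^d$ has diagonal entries $\pm1$ and $\mp1$ in places $i$ and $i+1$ and zero elsewhere on the diagonal.
\end{proof}

\begin{cor}\label{rank}
Let $g\ge3$. The minimal number of generators of $\Gamma_d(N_g)$ is bounded independently of $d$ if and only if $g\ge5$.
\end{cor}
\begin{proof}
For $g\ge5$ use Corollary \ref{level}, noting that for odd $d$ the index of $\Gamma_{2d}(N_g)$ in $\Gamma_d(N_g)$ is at most $[\M:\Gamma_2]$. For $g=4$ use Proposition \ref{four}. For $g=3$ and $d\ge3$, the groups are free subgroups of $\GL(2,\Z)$ of unbounded index.
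\end{proof}

\begin{thebibliography}{99}
\bibitem{AMPY} T. Altun\"oz, N. Monden, M. Pamuk, O. Y{\i}ld{\i}z. Generating the level 2 subgroup by involutions. Topology Appl. 347 (2024), 108882.
\bibitem{BBM} M. Bestvina, K.-U. Bux, D. Margalit. The dimension of the Torelli group. J. Amer. Math. Soc. 23 (2010), 61--105.
\bibitem{BNS} R. Bieri, W. D. Neumann, R. Strebel. A geometric invariant of discrete groups. Invent. Math. 90 (1987), 451--477.
\bibitem{BC} J. S. Birman, D. R. J. Chillingworth. On the homeotopy group of a non-orientable surface. Proc. Camb. Phil. Soc. 71 (1972), 437--448.
\bibitem{CK} D. Carter, G. Keller. Bounded elementary generation of $\SL_n(\mathcal O)$. Amer. J. Math. 105 (1983), 673--687.
\bibitem{Chill} D. R. J. Chillingworth. A finite set of generators for the homeotopy group of a non-orientable surface. Proc. Camb. Phil. Soc. 65 (1969), 409--430.
\bibitem{Gai} A. A. Gaifullin. Finite generation, algebraicity, and representation stability for homology of Torelli groups. arXiv:2606.13517.
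\bibitem{HM} A. Hatcher, D. Margalit. Generating the Torelli group. Enseign. Math. 58 (2012), 165--188.
\bibitem{HK} S. Hirose, R. Kobayashi. A normal generating set for the Torelli group of a non-orientable closed surface. Fund. Math. 238 (2017), 29--51.
\bibitem{HS} S. Hirose, M. Sato. A minimal generating set of the level 2 mapping class group of a non-orientable surface. Math. Proc. Camb. Phil. Soc. 157 (2014), 345--355.
\bibitem{John} D. Johnson. The structure of the Torelli group I. Ann. of Math. 118 (1983), 423--442.
\bibitem{vdK} W. van der Kallen. Homology stability for linear groups. Invent. Math. 60 (1980), 269--295.
\bibitem{KMM} N. Koban, J. McCammond, J. Meier. The BNS-invariant for the pure braid groups. Groups Geom. Dyn. 9 (2015), 665--682.
\bibitem{Kob1} R. Kobayashi. The level $d$ mapping class group of a compact non-orientable surface. arXiv:2306.13555.
\bibitem{Kob2} R. Kobayashi. Generating the twist subgroup of the level 2 mapping class group of a non-orientable closed surface. arXiv:2609.18433.
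\bibitem{Kork} M. Korkmaz. Mapping class groups of nonorientable surfaces. Geom. Dedicata 89 (2002), 109--133.
\bibitem{Lick} W. B. R. Lickorish. Homeomorphisms of non-orientable two-manifolds. Proc. Camb. Phil. Soc. 59 (1963), 307--317.
\bibitem{MS} A. M. Macbeath, D. Singerman. Spaces of subgroups and Teichm\"uller space. Proc. London Math. Soc. 31 (1975), 211--256.
\bibitem{McCP} J. D. McCarthy, U. Pinkall. Representing homology automorphisms of nonorientable surfaces. Preprint MPI/SFB 85-11, revised 2004.
\bibitem{MM} D. McCullough, A. Miller. The genus 2 Torelli group is not finitely generated. Topology Appl. 22 (1986), 43--49.
\bibitem{Men} J. Mennicke. Finite factor groups of the unimodular group. Ann. of Math. 81 (1965), 31--37.
\bibitem{Mess} G. Mess. The Torelli groups for genus 2 and 3 surfaces. Topology 31 (1992), 775--790.
\bibitem{Mil} J. Milnor. Introduction to algebraic $K$-theory. Ann. of Math. Studies 72, Princeton, 1971.
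\bibitem{Str} R. Strebel. Notes on the Sigma invariants. arXiv:1204.0214.
\bibitem{Stu} M. Stukow. Generating mapping class groups of nonorientable surfaces with boundary. Adv. Geom. 10 (2010), 249--273.
\bibitem{Sty} C. Stylianakis. Finiteness properties of the Torelli group of surfaces with 2 boundary components. arXiv:2601.05834.
\bibitem{Sz1} B. Szepietowski. Crosscap slides and the level 2 mapping class group of a nonorientable surface. Geom. Dedicata 160 (2012), 169--183.
\bibitem{Sz2} B. Szepietowski. A finite generating set for the level 2 mapping class group of a nonorientable surface. Kodai Math. J. 36 (2013), 1--14.
\bibitem{Tits} J. Tits. Syst\`emes g\'en\'erateurs de groupes de congruence. C. R. Acad. Sci. Paris 283 (1976), A693--A695.
\end{thebibliography}

\end{document}
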